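\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbf F}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\FD}{\Pi^{\rm FD}}
\newcommand{\RED}{\Pi^{\rm red}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\pf}{{\rm pf}}
\newcommand{\co}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\ph}{\varphi}

\begin{document}

\title[Recovering the $F$-divided group scheme]{On recovering the $F$-divided fundamental group scheme from the \'etale fundamental group}
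\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a connected proper scheme over an algebraically closed field of positive characteristic having at least $2^{\aleph_0}$ elements. We prove that the \'etale fundamental group of $X$, as an abstract profinite group, determines the maximal pro-reductive quotient of the $F$-divided fundamental group scheme, and determines which algebraic groups are monodromy groups of $F$-divided sheaves on $X$.
\end{abstract}
\maketitle

\section{Introduction}

This paper extends to arbitrary fundamental groups the following theorem, which was conjectured by Gieseker \cite{Gi}.

\begin{thm}[Esnault and Mehta \cite{EM}]\label{EM}
On a smooth projective variety in positive characteristic with trivial \'etale fundamental group, every $F$-divided sheaf is trivial.
\end{thm}

Let $X$ be a connected proper scheme over an algebraically closed field $k$ of characteristic $p>0$. The $F$-divided sheaves on $X$ are the representations of a group scheme $\FD(X)$, whose group of components is $\pi_1(X)$. Over the complex numbers, the two corresponding groups are completions of one finitely generated group, which explains why they are closely related. In characteristic $p$ no such group is at hand. Biswas, Hai and dos Santos \cite{BHdS} call the control of $\pi_1$ over $\FD$ ``mysterious'', and deduce from one instance of it their analogue of Armstrong's theorem. We ask how much of $\FD(X)$ can be reconstructed from the profinite group $\pi_1(X)$ alone. Our answer covers all its algebraic quotients, and also its maximal pro-reductive quotient $\RED(X)$, through which every irreducible representation factors.

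The proofs rest on two ideas. The first is due to Esnault and Mehta. An $F$-divided sheaf is a backward orbit of Frobenius pull-back on a moduli space. By a theorem of Hrushovski, the closure of this orbit contains periodic points, and these are representations of $\pi_1(X)$. The second idea is to reverse the process. A sequence of finite quotients of $\pi_1(X)$ accumulates on an invariant subvariety of the moduli space. The generic backward orbits in this subvariety are $F$-divided sheaves with prescribed monodromy, and they are very numerous. As a result $\RED(X)$ is a product of elementary pieces, each of which occurs either not at all or $|k|$ times, and $\pi_1(X)$ decides which.

The paper is organized as follows. Sections \ref{s2} and \ref{s3} contain preliminaries on moduli and on dynamics. Section \ref{s4} characterizes the monodromy groups; see Theorem \ref{mono}.

\medskip\noindent{\bf Theorem.} {\it Let $k$ be uncountable. An algebraic group is a quotient of $\FD(X)$ if and only if it is a limit of finite quotients of $\pi_1(X)$ in the sense of Definition \ref{limit}. In particular, connected proper schemes with isomorphic \'etale fundamental groups have the same monodromy groups.}\medskip

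Section \ref{s5} shows that the identity component of $\FD(X)$ is simply connected, and decomposes $\RED(X)$. Section \ref{s6} counts the factors and proves our main result; see Theorem \ref{main}.

\medskip\noindent{\bf Theorem.} {\it Suppose that $|k|\ge2^{\aleph_0}$, and let $X$ and $Y$ be connected proper $k$-schemes. Every isomorphism of profinite groups $\pi_1(Y)\to\pi_1(X)$ lifts to an isomorphism $\RED(Y)\to\RED(X)$. Every continuous surjection $\pi_1(Y)\to\pi_1(X)$ lifts to a quotient morphism $\RED(Y)\to\RED(X)$.}\medskip

No morphism between $X$ and $Y$ is assumed, and their singularities are arbitrary. Theorem \ref{mult} gives an explicit formula for $\RED(X)$ in terms of $\pi_1(X)$. We deduce an analogue of Grothendieck's specialization theorem (Corollary \ref{spec}) and a Riemann--Hilbert correspondence for irreducible $F$-divided sheaves (Corollary \ref{RH}). The main theorem is false over every field with fewer than $2^{\aleph_0}$ elements (Example \ref{sharp}).

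Earlier extensions of Theorem \ref{EM} are of two kinds. The first kind treats particular groups: Esnault and Sun \cite{ESu} consider $\pi_1(X)$ with pro-$p$ commutator subgroup, and Langer and Zhang \cite{LZ} consider simply connected normal proper varieties. The second kind starts from a morphism $f:Y\to X$. Esnault and Srinivas \cite{ESr} treat the case where $f$ is trivial on $\pi_1$. Biswas, Kumar and Parameswaran \cite{BKP}, Sun and Zhang \cite{SZ} and Langer \cite{La2} show that a surjective $f$ which is bijective on $\pi_1$ is an isomorphism on $\FD$; in the most general version, $Y$ is normal projective and $X$ is smooth projective. Our passage from sheaves to periodic points follows \cite{EM}, with framed bundles as in \cite{SZ}. The decomposition in Section \ref{s5} is modelled on the structure of complex proalgebraic completions described in \cite{BLMM}.

Two questions are left open. We do not know whether $\pi_1(X)$ determines the whole of $\FD(X)$, including its pro-unipotent radical. Moreover, our isomorphisms are not canonical, so they do not show that a non-surjective morphism which is bijective on $\pi_1$ induces an isomorphism on $\RED$.

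\subsection*{Notation and terminology}
\begin{enumerate}
\item The field $k$ is algebraically closed of characteristic $p>0$, and $\F\subset k$ is the algebraic closure of $\Fp$. Varieties are integral. The absolute Frobenius is denoted by $F$.
\item If $T$ is defined over $\Fp$, Frobenius permutes $T(k)$. Its $n$-th power, for $n\in\mathbb Z$, is written $t\mapsto t^{(n)}$.
\item A map between the $k$-points of two schemes or algebraic spaces of finite type is \emph{constructible} if its graph is. If the source is irreducible and the target is defined over $\Fp$, such a map $J$ has a twist $t\mapsto J(t)^{(m)}$ which is a morphism on a dense open subset.
\item Group schemes are affine. An \emph{algebraic group} is a smooth group scheme, and reductive groups may be disconnected. A \emph{quotient morphism} is a faithfully flat homomorphism; it is surjective on $k$-points \cite[III.3.7.6]{DG}. The diagonalizable group with character group $W$ is $D(W)$.
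\item A group scheme is \emph{perfect} if its Frobenius is an isomorphism. Kernels, images, quotients and fibre products of perfect group schemes are perfect, and a homomorphism between them is an isomorphism if it is bijective on $k$-points. A homomorphism from a perfect group scheme to $G$ lifts uniquely to the perfection $G^\pf$. Purely inseparable isogenies induce isomorphisms of perfections.
\item The group scheme $\RED(X)$ is the inverse limit of the reductive algebraic quotients of $\FD(X)$. Base points are omitted.
\end{enumerate}

\section{Preliminaries on $F$-divided sheaves and their moduli}\label{s2}

Fix a connected proper $k$-scheme $X$ and a point $x\in X(k)$. Put $\Pi=\FD(X)$ and $\pi=\pi_1(X)$. A power of $F$ factors through $X_{\rm red}$, so neither group changes on passing to $X_{\rm red}$, and we assume that $X$ is reduced. The group $\pi$ is topologically finitely generated \cite[X.2.9]{SGA1}.

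An $F$-divided sheaf is a sequence $(E_n)_{n\ge0}$ of vector bundles with isomorphisms $F^*E_{n+1}\simeq E_n$. These sheaves form a neutral Tannakian category with fibre functor $x^*E_0$ and group $\Pi$ \cite[\S4]{BHdS}. Let $G$ be an algebraic group over $\Fp$. A \emph{pointed} $G$-torsor is a torsor on $X$ with a point above $x$. Torsors are exact tensor functors on representations, so Tannakian duality gives
\begin{equation}\label{dict}
\Hom(\Pi,G_k)=\{\text{pointed $G$-torsors }(P_n)_{n\ge0}\text{ with }F^*P_{n+1}\simeq P_n\}/\simeq.
\end{equation}
If $A$ is a representation of $G$ over $\Fp$, the $\Pi$-module $A_k$ corresponds to the $F$-divided sheaf $(P_n\times^GA)$.

For an open subgroup $U\subset\pi$, let $X_U\to X$ be the associated pointed covering. For varieties, the following facts are in \cite{dS} and \cite[\S5]{BHdS}.

\begin{lem}\label{basic}
The group scheme $\Pi$ is perfect and $\Pi/\Pi^\circ=\pi$. The inverse image $\Pi_U\subset\Pi$ of $U$ is $\FD(X_U)$.
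\end{lem}

\begin{proof}
The Frobenius twist of representations corresponds to $(E_n)\mapsto(F^*E_n)$. This is an equivalence, so the Frobenius of $\Pi$ is an isomorphism. For a torsor $P$ under a finite constant group there is a canonical isomorphism $F^*P\simeq P$, so \eqref{dict} gives $\Pi/\Pi^\circ=\pi$. Finally, push-forward identifies $F$-divided sheaves on $X_U$ with modules over the algebra $k^{\pi/U}$ in $\mathrm{Rep}(\Pi)$, and these are the representations of $\Pi_U$.
\end{proof}

In particular, the algebraic quotients of $\Pi$ are smooth. Since $\Pi^\circ=\varprojlim\Pi_U$, a homomorphism from $\Pi^\circ$ to an algebraic group extends to some $\Pi_U$.

A continuous homomorphism $\rho:\pi\to\GL_r(\F)$ has finite image and defines a vector bundle $E_\rho$. As the $X_U$ are connected, reduced and proper, $\Hom(E_\rho,E_{\rho'})$ is the space of $k$-linear maps intertwining $\rho$ and $\rho'$.

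\begin{lem}\label{bounded}
The terms $E_n$ of an $F$-divided sheaf form a bounded family. So do the bundles $E_\rho$ of a given rank.
\end{lem}

\begin{proof}
Suppose first that $X$ is smooth and projective. In both families the Chern numbers vanish, being either infinitely $p$-divisible or zero on a finite covering. So the Hilbert polynomial is fixed. The $E_\rho$ are semistable, and $\mu_{\max}(E_n)\le p^{-n}\mu_{\max}(E_0)$. Langer's theorem \cite[Theorems 4.2 and 4.4]{La1} now gives boundedness.

In general, call a coherent sheaf $\mathcal F$ \emph{good} if the sheaves $E\otimes\mathcal F$ form a bounded family as $E$ runs through the given family. On a proper scheme, kernels, cokernels and extensions of bounded families are bounded \cite[Proposition 1.2]{Gr}. So direct summands of good sheaves are good, and if two terms of a short exact sequence are good then so is the third.

Let $Z\subset X$ be a closed subvariety, and let $g:Z'\to Z$ be an alteration with $Z'$ smooth and projective \cite{dJ}. The $g^*E$ are bounded by the first case. By generic base change and noetherian induction on a parameter scheme, so are the sheaves $g_*g^*E=E\otimes g_*\co_{Z'}$. Thus $Z$ is the support of a good sheaf. By d\'evissage \cite[3.1.3]{EGA}, every coherent sheaf is good, and in particular $\co_X$ is.
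\end{proof}

Let $\cB$ be the stack of vector bundles of rank $r$ on $X$ with a basis of the fibre at $x$. It is algebraic and locally of finite type, with affine diagonal \cite[Theorem 2.1]{Li}. The bundles with no non-zero endomorphism vanishing at $x$ form an open substack $M\subset\cB$. Its stabilizers are trivial, so $M$ is a quasi-separated algebraic space.

Let $G\subset\GL_r$ be a connected reductive group over $\Fp$, and let $\cB_G$ be the stack of pointed $G$-torsors. Reductions of structure group are sections of a bundle with fibre $\GL_r/G$, which is affine \cite{Ri}. Hence $\cB_G\to\cB$ is affine and of finite type. Let $M_G$ be the inverse image of $M$.

Pull-back by the absolute Frobenius of $X\times_kT$ is functorial in the $k$-scheme $T$. It therefore defines a $k$-morphism
\[\Phi:\cB_G\longrightarrow\cB_G.\]
For $T=\mathrm{Spec}\,k[\epsilon]$ this Frobenius factors through $X$, so \emph{the differential of $\Phi$ is zero}. By \eqref{dict}, a homomorphism $\Pi\to G$ gives a \emph{backward orbit}, that is, a sequence $(z_n)$ in $\cB_G(k)$ with $\Phi(z_{n+1})=z_n$. Every backward orbit arises in this way. Each $\rho$ gives a point $z_\rho\in\cB(k)$, and $\Phi(z_\rho)=z_{\rho^{(1)}}$.

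\begin{lem}\label{moduli}
\begin{enumerate}
\item All but finitely many terms of a backward orbit lie in one quasi-compact open subspace of $M_G$.
\item The $z_\rho$ lie in one quasi-compact open subspace of $M$, and they are exactly the periodic points of $\Phi$ in $\cB(k)$.
\item A periodic point of $\Phi$ in $\cB_G(k)$ is a torsor which becomes trivial on some $X_U$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $X$ is reduced, $F^*:\mathrm{End}(E_{n+1})\to\mathrm{End}(E_n)$ is injective. It is therefore bijective for $n\gg0$. For such $n$, an endomorphism of $E_n$ extends to the $F$-divided sheaf, and so is zero if it vanishes at $x$. Now apply Lemma \ref{bounded}.

(2) The first claim follows from Lemma \ref{bounded} and the description of $\mathrm{End}(E_\rho)$. By \cite[Satz 1.4]{LS} and its proof, an isomorphism $F^{m*}E\simeq E$ presents $E$ as the bundle attached to the \'etale $\mathbb F_{p^m}$-local system of its fixed sections. If the isomorphism respects the basis at $x$, that basis is a basis of the local system. This gives the second claim.

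(3) By (2), the associated vector bundle becomes trivial on some $X_U$. The reduction of structure group is then a morphism $X_U\to\GL_r/G$, which is constant.
\end{proof}

\section{Preliminaries on forward and backward orbits}\label{s3}

Let $M_0\subset M_G$ be a quasi-compact open subspace, and let $O_1,O_2,\ldots$ be non-empty finite subsets of $M_0(k)$. Assume either that $\Phi(O_i)=O_i$ for all $i$, or that $\Phi(O_{i+1})=O_i$ for all $i$. For large $N$, the closure of $\bigcup_{i\ge N}O_i$ in $M_0$ does not depend on $N$. We call it the \emph{limit set} of the sequence. Each of its non-empty open subsets meets infinitely many $O_i$. Hence a constructible subset which meets only finitely many $O_i$ is nowhere dense.

\begin{lem}\label{limitset}
The morphism $\Phi$ permutes the generic points of the limit set. Thus each irreducible component has a dense open subspace which is a variety, and on which a power of $\Phi$ induces a dominant rational self-map with zero differential.
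\end{lem}

\begin{proof}
Let $Z$ be the limit set. The open subset $Z\cap\Phi^{-1}(M_0)$ contains almost all $O_i$, so it is dense. Its image lies in $Z$ and is dense, for the same reason. So every generic point of $Z$ is the image of a generic point, and there are only finitely many of these.
\end{proof}

The next lemma combines Hrushovski's theorem with a lifting argument like the one in Fakhruddin's work \cite{Fa}.

\begin{lem}\label{periodic}
Let $\psi$ be a dominant rational self-map of a $k$-variety $Z$, with zero differential. Every non-empty open subset $V\subset Z$ contains a periodic $k$-point.
\end{lem}

\begin{proof}
We may assume that $Z$ is smooth and that $\psi$ is defined on $V$. Spread these data out to $\psi:\mathcal V\to\mathcal Z$ over the spectrum $T$ of a finitely generated subring of $k$. After shrinking $T$, the scheme $\mathcal Z$ is smooth over $T$ with geometrically integral fibres, and $\psi$ is dominant on each fibre and has zero relative differential.

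Take a closed point $t\in T$, with residue field $\mathbb F_q$. Hrushovski's theorem \cite[Theorem 0.1]{Va} says that an irreducible correspondence on $\mathcal Z_t$ with dominant projections meets the graph of every sufficiently high power of the Frobenius $\mathrm{Fr}_q$. So there are $u\in\mathcal V_t(\F)$ and $m\ge1$ with $\psi(u)=\mathrm{Fr}_q^m(u)$. As $\mathrm{Fr}_q$ preserves $\mathcal V_t$ and commutes with $\psi$, we have $\psi^i(u)=\mathrm{Fr}_q^{mi}(u)\in\mathcal V_t$ for all $i$. Hence $\psi^N(u)=u$ for some $N\ge1$.

Consider the fixed scheme of $\psi^N$ in the open subset of $\mathcal V$ where the first $N$ iterates are defined. It is not empty, and it is \'etale over $T$ because $1-d\psi^N=1$. So its generic fibre is not empty.
\end{proof}

The last two lemmas of this section construct backward orbits. A $k$-point of a variety is \emph{generic over} a subfield if it lies on no proper closed subset defined over that subfield. Let $S$ be a geometrically integral closed subscheme of a projective space, defined over $\mathbb F_q$ with $q=p^a$. Let $s\in S(k)$ be generic over $\F$, and put $s_n=s^{(-an)}$.

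\begin{lem}\label{escape}
A proper closed subset of $S_k$ contains $s_n$ for only finitely many $n\ge0$.
\end{lem}

\begin{proof}
Work in a non-empty affine open subset of $S$ defined over $\mathbb F_q$; it contains all the $s_n$. The closed set lies in the zero locus of a function $\sum c_if_i$, where the $c_i\in k$ are linearly independent over $\F$ and the $f_i$ are non-zero functions defined over $\F$. Choose a valuation $v$ of $k$, trivial on $\F$, with residue field $\F$. After an $\F$-linear change of the $c_i$, we may assume that the $v(c_i)$ are distinct.

If the function vanishes at $s_n$, then raising to the power $q^n$ gives
\[\textstyle\sum_i c_i^{q^n}f_{i,n}(s)=0,\]
where $f_{i,n}$ is a Galois conjugate of $f_i$. There are finitely many such conjugates, and none vanishes at $s$. So for all but finitely many $n$ the terms have distinct valuations, and their sum is not zero.
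\end{proof}

\begin{lem}\label{backward}
Suppose that $k$ is uncountable. Let $Z$ be a variety, and let $\psi:Z\dashrightarrow Z$ and $j:Z\dashrightarrow S_k$ be dominant maps with $j(\psi z)=j(z)^{(a)}$. Let $k_0\subset k$ be a countable algebraically closed field of definition for these data. Then there is a sequence $(w_n)_{n\ge n_0}$ in $Z(k)$ such that
\[\psi(w_{n+1})=w_n,\qquad j(w_n)=s_n,\]
and every dense open subset of $Z$ defined over $k_0$ contains almost all $w_n$. If $S$ is a point, we may take $n_0=0$ and let $w_0$ be any point generic over $k_0$.
\end{lem}

\begin{proof}
Let $e=\dim Z-\dim S$, and let $k_1\subset k$ be the algebraic closure of $k_0(s)$. Choose a dense open $V\subset Z$, defined over $k_0$, on which $\psi$, $j$ and $j\psi$ are defined and the fibres of $j$ have dimension at most $e$. Call $w\in V(k)$ \emph{$n$-generic} if $j(w)=s_n$ and $k_1(w)$ has transcendence degree $e$ over $k_1$.

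The fibres of $j|_V$ have dimension $e$ over a dense open subset of $S_k$, and $k_1$ is countable. So by Lemma \ref{escape}, $n$-generic points exist for $n\gg0$. If $Z'\subsetneq Z$ is closed and defined over $k_0$, the fibres of $j|_{Z'\cap V}$ have dimension less than $e$ over a dense open subset of $S_k$. By Lemma \ref{escape} again, $Z'$ contains no $n$-generic point for $n\gg0$.

Choose $n_0$ such that, for all $n\ge n_0$, the $n$-generic points exist and lie in $\psi(V)$. Let $w_{n_0}$ be $n_0$-generic. Given an $n$-generic point $w_n$, choose $w_{n+1}\in V(k)$ mapping to it. Then $j(w_{n+1})=s_{n+1}$, and the transcendence degree of $k_1(w_{n+1})$ is at least that of $k_1(w_n)$. So $w_{n+1}$ is $(n+1)$-generic. If $S$ is a point, then $k_1=k_0$ and $n_0=0$ works.
\end{proof}

\section{The algebraic quotients of the $F$-divided group scheme}\label{s4}

In this section $k$ is uncountable. To keep track of connected components, we fix a finite group $Q$ and a continuous homomorphism $\gamma:\pi\to Q$. For $\rho:\pi\to\GL_r(\F)$ and $\ph:\Pi\to\GL_r$, write
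\[\Gamma_\rho=\mathrm{Im}(\rho,\gamma),\qquad G_\ph=\mathrm{Im}(\ph,\gamma).\]
Both are subgroups of $\GL_r\times Q$.

Exhaust the coordinate ring of $\GL_r\times Q$ over $\Fp$ by finite-dimensional subspaces $A_1\subset A_2\subset\cdots$ which are stable under right translation. Let $\Gr_d$ be the Grassmannian of subspaces of all dimensions in $A_d$. For a subgroup $\Gamma\subset\GL_r(k)\times Q$, let $I_d(\Gamma)\in\Gr_d(k)$ be the space of functions in $A_d\otimes k$ vanishing on $\Gamma$. It is the largest $\Gamma$-stable subspace of $\ker\varepsilon$, where $\varepsilon:A_d\otimes k\to k$ is evaluation at the identity.

\begin{dfn}\label{limit}
An algebraic subgroup $G\subset\GL_{r,k}\times Q$ is a \emph{limit} of $(\pi,\gamma)$ if, for every $d$, each constructible subset of $\Gr_d$ which is defined over $\Fp$ and contains $I_d(G)$ also contains $I_d(\Gamma_\rho)$ for some $\rho$. When $Q$ is trivial, we call $G$ a limit of finite quotients of $\pi$.
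\end{dfn}

This definition involves no geometry. If $G$ is defined over $\F$, the Frobenius orbit of $I_d(G)$ is finite. Twisting $\rho$, we see that the condition then reads as follows: for every finite-dimensional subspace $A\subset\co(G)$, some $\Gamma_\rho$ is contained in $G$ and is not annihilated by any non-zero element of $A$.

\begin{thm}\label{mono}
An algebraic subgroup $G\subset\GL_{r,k}\times Q$ is of the form $G_\ph$ if and only if it is a limit of $(\pi,\gamma)$. If this holds, $G$ is defined over $\F$ and $\dim G>0$, then the representations $\ph$ with $G_\ph=G$ fall into at least $|k|$ isomorphism classes.
\end{thm}

The proof uses functions on the moduli stack which compute both $I_d(\Gamma_\rho)$ and $I_d(G_\ph)$.

\begin{lem}\label{J}
There are maps $J_d:\cB(k)\to\Gr_d(k)$, constructible on each quasi-compact open subspace of $M$, with the following properties.
\begin{enumerate}
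\item $J_d(z_\rho)=I_d(\Gamma_\rho)$ for all $\rho$.
\item If $(z_n)$ is the backward orbit of $\ph$, then $J_d(z_n)=I_d(G_\ph)^{(-n)}$ for $n\gg0$.
\end{enumerate}
\end{lem}

\begin{proof}
A point $z\in\cB(k)$ and the homomorphism $\gamma$ together define a pointed torsor under $\GL_r\times Q$. Let $A_d(z)$ be the vector bundle associated with the representation $A_d$. Its fibre at $x$ is $A_d\otimes k$, and $F^*A_d(z)=A_d(\Phi z)$. Call a sub-bundle $N\subset A_d(z)$ \emph{admissible} if $\det N$ is numerically trivial and $N_x\subset\ker\varepsilon$. Define $J_d(z)$ to be the sum of the fibres $N_x$ of all admissible sub-bundles.

Numerically trivial line bundles, rigidified at $x$, are parametrized by a scheme $\Pic^\tau$ of finite type \cite[XIII, \S4]{SGA6}. A sub-bundle of rank $m$ is given by a line bundle together with a nowhere vanishing, decomposable map to $\bigwedge^mA_d(z)$. So, over a quasi-compact open subspace of $M$, admissible sub-bundles with rigidified determinant are parametrized by a space of finite type. By Chevalley's theorem, $J_d$ is constructible.

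(1) On a covering $X_U$ trivializing $(\rho,\gamma)$, an admissible sub-bundle is a morphism from $X_U$ to a Grassmannian which contracts every curve. Such a morphism is constant. So admissible sub-bundles correspond to $\Gamma_\rho$-stable subspaces of $\ker\varepsilon$.

(2) Put $I=I_d(G_\ph)$. This subspace defines an $F$-divided subsheaf of $(A_d(z_n))$, whose $n$-th term has fibre $I^{(-n)}$. The terms are admissible, because their determinants are infinitely $p$-divisible. Hence $J_d(z_n)\supset I^{(-n)}$.

Let $\mathcal N_n$ be the scheme of finite type which parametrizes, as above, the admissible $N\subset A_d(z_n)$ with $N_x\not\subset I^{(-n)}$. Frobenius pull-back gives morphisms $\mathcal N_{n+1}\to\mathcal N_n$. We must show that $\mathcal N_n$ is empty for $n\gg0$. If not, every $\mathcal N_n$ is non-empty. This inverse system is defined over a countable subfield of $k$. By compactness its limit over that subfield has a point, and the residue field of that point embeds in $k$. We obtain a compatible sequence of sub-bundles $N_n$, that is, an $F$-divided subsheaf. Its fibre is a $G_\ph$-stable subspace of $\ker\varepsilon$ not contained in $I$, which is a contradiction.
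\end{proof}

\begin{proof}[Proof of Theorem \ref{mono}]
Suppose that $G=G_\ph$, and let $C\subset\Gr_d$ be constructible, defined over $\Fp$, and contain $I_d(G)$. Then $C$ is stable under Frobenius and its inverse, so $J_d(z_n)\in C$ for $n\gg0$ by Lemma \ref{J}(2). Therefore $J_d^{-1}(C)$ contains a dense open subset of the limit set of $(z_n)$. By Lemmas \ref{limitset} and \ref{periodic}, it contains a periodic point of $\Phi$. This point is some $z_\rho$, and $I_d(\Gamma_\rho)\in C$ by Lemma \ref{J}(1).

Conversely, let $G$ be a limit of $(\pi,\gamma)$. There are only countably many constructible sets defined over $\Fp$, and $I_d(\Gamma)=I_{d+1}(\Gamma)\cap(A_d\otimes k)$. A diagonal argument thus gives representations $\rho_1,\rho_2,\ldots$ whose finite $\Phi$-orbits $O_i\subset M(k)$ satisfy
\begin{equation}\label{conv}
J_d(O_i)\subset C\quad\text{for }i\gg0,
\end{equation}
for every $d$ and every constructible $C\ni I_d(G)$ defined over $\Fp$. By Lemma \ref{moduli}(2), the $O_i$ have a limit set. We construct $\ph$ from a backward orbit in it.

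\emph{Step 1: choice of a component.} Fix $c$ such that $\ell=I_c(G)$ generates the ideal of $G$. Let $\overline S\subset\Gr_c$ be the smallest closed subset defined over $\Fp$ which contains $\ell$. Frobenius permutes its geometric components transitively.

Let $Z$ be a dense open subvariety of a component of the limit set, small enough that a twist of $J_c$ is a morphism on it. The closure $S$ of $J_c(Z)$ is irreducible. It is defined over $\F$ and contained in $\overline S$, by \eqref{conv} and the density of the $O_i$. If $\dim S<\dim\overline S$, the union of the conjugates of $S$ would miss $\ell$ and yet meet infinitely many $J_c(O_i)$, contrary to \eqref{conv}. So $S$ is a component of $\overline S$.

On the $O_i$ we have $J_c(\Phi z)=J_c(z)^{(1)}$. Hence, after replacing our component by its image under a power of $\Phi$, we may assume that $\ell\in S$. Then $\ell$ is generic in $S$ over $\F$. Choose $a$ such that $S$ is defined over $\mathbb F_{p^a}$ and $\Phi^a$ induces a dominant rational self-map $\psi$ of $Z$. Choose a multiple $m$ of $a$ such that $j(z)=J_c(z)^{(m)}$ is a morphism on $Z$. Then $j:Z\to S_k$ is dominant, and $j(\psi z)=j(z)^{(a)}$ by density.

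\emph{Step 2: $J_c$ determines $J_d$ generically.} For each $d$ there is an $e$ such that the constructible map
\[\theta_d:\Gr_c\to\Gr_d,\qquad I\longmapsto(A_d\otimes k)\cap(A_e\cdot I)\]
sends $\ell$ to $I_d(G)$. This map is defined over $\Fp$. By \eqref{conv}, applied in $\Gr_{\max(c,d)}$, we have $J_d=\theta_d\circ J_c$ on $O_i$ for $i\gg0$. So the same equality holds on a dense open subset $V_d\subset Z$.

\emph{Step 3: construction of $\ph$.} Let $k_0$ be a countable algebraically closed field of definition for $Z$, $\psi$, $j$ and all the $V_d$. Lemma \ref{backward}, with $s=\ell^{(m)}$, gives points $w_n$ with $J_c(w_n)=\ell^{(-an)}$ and $w_n\in V_d$ for $n\gg0$. There is a backward orbit $(z_n)$ of $\Phi$ with $z_{an}=w_n$ for $n\ge n_0$. Let $\ph$ be the corresponding representation. For every $d$ and all $n\gg0$,
\[I_d(G_\ph)^{(-an)}=J_d(w_n)=\theta_d(\ell^{(-an)})=I_d(G)^{(-an)}.\]
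Hence $G_\ph=G$.

\emph{Step 4: counting.} Suppose that $G$ is defined over $\F$ and $\dim G>0$. Then $S$ is a point, so $z_0$ can be any point of $Z$ generic over $k_0$. The order of $\Gamma_{\rho_i}$ is at least the codimension of $I_d(\Gamma_{\rho_i})$. By \eqref{conv}, this equals the codimension of $I_d(G)$ for $i\gg0$, and the latter is unbounded in $d$. So the order of $\rho_i(\pi)$ tends to infinity, and a given vector bundle underlies points of only finitely many $O_i$. Thus each isomorphism class of vector bundles cuts out a nowhere dense constructible subset of $Z$.

Fewer than $|k|$ such subsets are defined over a subfield of cardinality less than $|k|$, so they cannot contain all the points generic over $k_0$. Consequently the bundles $E_0$ of the representations just constructed fall into at least $|k|$ isomorphism classes.
\end{proof}

Taking $Q$ trivial gives the first theorem of the introduction. It also shows that if $\pi_1(Y)$ surjects continuously onto $\pi_1(X)$, then every algebraic quotient of $\FD(X)$ is a quotient of $\FD(Y)$. For simple groups the criterion takes a concrete form.

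\begin{cor}
Let $G$ be a connected simple group of adjoint type. It is a quotient of $\Pi$ if and only if $\pi$ has infinitely many non-isomorphic finite quotients $\Gamma$ with $[G^\sigma,G^\sigma]\subset\Gamma\subset G^\sigma$ for some Steinberg endomorphism $\sigma$ of $G_\F$, depending on $\Gamma$.
\end{cor}

\begin{proof}
Larsen and Pink \cite[Theorem 0.5 and \S3]{LP} prove the following. If $A\subset\co(G)$ is a large enough finite-dimensional subspace, every finite subgroup not annihilated by a non-zero element of $A$ has the stated form. Conversely, for a given $A$, no non-zero element of $A$ vanishes on $[G^\sigma,G^\sigma]$ once this group is large enough. A subgroup with this non-vanishing property has order at least $\dim A$. Now apply Theorem \ref{mono} and the remark preceding it.
\end{proof}

\section{The identity component of the $F$-divided group scheme}\label{s5}

Here $k$ is arbitrary. We first show that $\Pi^\circ$ is simply connected, and then use this to decompose $\RED(X)$.

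\begin{prp}\label{sc}
Let $\widetilde G\to G$ be a central isogeny of connected reductive groups. Every homomorphism $\Pi^\circ\to G$ lifts to $\widetilde G$.
\end{prp}

\begin{proof}
The isogeny descends to the split forms over $\Fp$. As $\Pi^\circ$ is perfect, we may assume that its kernel $\mu$ is \'etale. Replacing $X$ by some $X_U$, we may assume that the homomorphism is defined on $\Pi$. Let $(P_n)$ be the corresponding torsors.

Let $Z$ be a dense open subvariety of a component of their limit set in $M_G$. It contains infinitely many $P_n$. By Lemmas \ref{periodic} and \ref{moduli}(3), it also contains a torsor which becomes trivial on a covering $X'=X_U$.

The obstruction to lifting the universal torsor on $X'\times Z$ to $\widetilde G$ is a class in $H^2(X'\times Z,\mu)$. By proper base change, $R^2\mathrm{pr}_{Z*}\mu$ is a constant sheaf. So the restrictions of this class to the fibres $X'\times\{z\}$ all coincide, and one of them is zero. Hence $P_n|_{X'}$ lifts to $\widetilde G$ for infinitely many $n$, and then for all $n$ by Frobenius pull-back.

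The isomorphism classes of pointed lifts of $P_n|_{X'}$ form a torsor under the finite group $H^1(X',\mu)$. Frobenius pull-back makes these finite non-empty sets into an inverse system. By \eqref{dict}, an element of its limit defines a lift $\Pi_U\to\widetilde G$.
\end{proof}

Let $\Lambda$ be the character group of $\Pi^\circ$. It is a discrete $\pi$-module. It is torsion-free since $\Pi^\circ$ is connected and reduced, and divisible by Proposition \ref{sc}. So it is a direct sum of finite-dimensional irreducible $\mathbb Q$-representations of $\pi$.

Call the perfection of a simply connected almost simple group a \emph{simple factor}. Let $\cS$ be the set of closed normal subgroup schemes $N\subset\Pi^\circ$ such that $\Pi^\circ/N$ is a simple factor. Every $N\in\cS$ is normalized by some $\Pi_U$, so $\pi$ acts on $\cS$ with finite orbits.

\begin{lem}\label{product}
The homomorphism $\Pi^\circ\to D(\Lambda)\times\prod_{N\in\cS}\Pi^\circ/N$ is a quotient morphism, and its kernel $K$ is the kernel of $\Pi\to\RED(X)$.
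\end{lem}

\begin{proof}
Take distinct $N_1,\ldots,N_m\in\cS$, and write $\Pi^\circ/N_i=S_i^\pf$ with $S_i$ simply connected. Let $T$ be a torus quotient of $\Pi^\circ$. For the first claim it suffices to show that the image $L$ of $\Pi^\circ$ in $T\times\prod S_i$ is the whole group.

The group $L$ is connected and surjects onto each factor, so it is reductive. For each $i$, exactly one almost simple factor of $L$ maps non-trivially to $S_i$. Suppose that it is the same one for $i\ne i'$. Then the image of $L$ in $S_i\times S_{i'}$ maps to both $S_i$ and $S_{i'}$ by isogenies. These are purely inseparable, by simple connectedness, so $N_i=N_{i'}$, a contradiction. Hence $[L,L]=\prod S_i$, and $L$ is the whole group.

The subgroup $K$ is normal in $\Pi$, and the algebraic quotients of $\Pi/K$ are reductive. Conversely, let $G$ be a reductive quotient of $\Pi$. There is a central isogeny onto $G^\circ$ from a product of a torus and simply connected almost simple groups. By Proposition \ref{sc}, $\Pi^\circ\to G^\circ$ lifts to this product, and the lift is surjective. Each of its components is trivial on $K$, so $K$ dies in $G$.
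\end{proof}

We need to describe the characters of $\Pi_U$, for $U$ open and normal in $\pi$. By \eqref{dict}, they form the inverse limit of $\Pic(X_U)$ under multiplication by $p$. All the line bundles involved lie in $\Pic^\tau(X_U)$. For $m\gg0$, the group $P_U=p^m\Pic^0(X_U)_{\rm red}$ does not depend on $m$. Multiplication by $p$ is surjective on $P_U$, so it is a semi-abelian variety. Put
\[\Delta_U=\varprojlim\,(P_U(k),p).\]
This is a divisible subgroup of finite index in the character group of $\Pi_U$, and it is stable under $\pi/U$. Its torsion subgroup is the prime-to-$p$ torsion of $P_U(k)$. That subgroup has finite index in the group $\Hom(U,k^\times)$ of characters of finite order, and it is the kernel of the restriction map $\Delta_U\to\Lambda$. Since $\Lambda$ is torsion-free, it is the union of the images of the $\Delta_U$.

\begin{dfn}
A \emph{block} over a profinite group $\pi$ is a perfect group scheme $B$, with an identification $B/B^\circ=\pi$, of one of the following two kinds.
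\begin{enumerate}
\item \emph{Toric:} $B=D(W)\rtimes\pi$, where $W$ is an irreducible $\mathbb Q$-representation of $\pi$ with open kernel.
\item \emph{Semisimple:} $B^\circ$ is a finite non-empty product of simple factors, which $\pi$ permutes transitively.
\end{enumerate}
Isomorphisms of blocks are required to induce the identity on $\pi$.
\end{dfn}

Write $\Lambda=\bigoplus W_i$ with each $W_i$ irreducible. For an orbit $\Omega\subset\cS$, put $N_\Omega=\bigcap_{N\in\Omega}N$. By Lemma \ref{product}, $\Pi/N_\Omega$ is a semisimple block.

\begin{prp}\label{blocks}
The group scheme $\RED(X)$ is the fibre product over $\pi$ of the blocks $D(W_i)\rtimes\pi$ and the blocks $\Pi/N_\Omega$.
\end{prp}

\begin{proof}
By Lemma \ref{product}, it is enough to extend $\Pi^\circ\to D(W)$, for $W=W_i$, to a homomorphism $\Pi\to D(W)\rtimes\pi$ over $\pi$. Choose an open normal subgroup $U$, acting trivially on $W$, such that $W$ lies in the image of $\Delta_U$. The kernel of $\Delta_U\to\Lambda$ is divisible, so there is an additive section $u:W\to\Delta_U$. With $Q=\pi/U$, the map
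\[w\longmapsto\textstyle\sum_{g\in Q}g\,u(g^{-1}w/|Q|)\]
is an equivariant section. It defines an extension $\Pi_U\to D(W)$ whose kernel is normal in $\Pi$. The quotient of $\Pi$ by this kernel is an extension of $Q$ by $D(W)$. This extension splits, because $\Hom(W,k^\times)$ is uniquely divisible. We obtain $\Pi\to(D(W)\rtimes Q)\times_Q\pi=D(W)\rtimes\pi$.
\end{proof}

\section{The reductive quotient of the $F$-divided group scheme}\label{s6}

We come to the main result.

\begin{thm}\label{main}
Suppose that $|k|\ge2^{\aleph_0}$. Let $X$ and $Y$ be connected proper $k$-schemes, and let $\alpha:\pi_1(Y)\to\pi_1(X)$ be a continuous surjection. There is a quotient morphism $\RED(Y)\to\RED(X)$ inducing $\alpha$. If $\alpha$ is bijective, it can be chosen to be an isomorphism.
\end{thm}

This follows from a count of the blocks in Proposition \ref{blocks}. We begin with a convenient presentation of semisimple blocks.

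\begin{lem}\label{present}
Let $B$ be a semisimple block over $\pi$. There are a finite quotient $\gamma:\pi\to Q$ and an algebraic subgroup $H\subset\GL_r\times Q$, defined over $\F$, such that $H/H^\circ=Q$, the $H$-module $k^r$ is semisimple, and $B\simeq H^\pf\times_Q\pi$.
\end{lem}

\begin{proof}
The topological space $B^\circ$ is noetherian, so $B$ has an algebraic quotient $H_1$ into which $B^\circ(k)$ injects. The group $H_1^\circ$ is semisimple. Put $Q=H_1/H_1^\circ$.

Let $\Sigma\subset H_1(k)$ be the stabilizer of a pinning of $H_1^\circ$. It is an extension of $Q$ by the finite centre $C$ of $H_1^\circ(k)$, and $H_1=(H_1^\circ\rtimes\Sigma)/C$. The Chevalley model of $H_1^\circ$, its pinned automorphisms and the points of $C$ are all defined over $\F$. Hence so is $H_1$, and so are its simple modules.

The elements of $H_1^\circ(k)$ acting trivially on every simple $H_1$-module form a normal unipotent subgroup, which is trivial. So $H_1^\circ(k)$ acts faithfully on a finite direct sum $k^r$ of simple modules. Let $H$ be the image of $H_1$ in $\GL_r\times Q$. Then $B\to H^\pf\times_Q\pi$ is bijective on $k$-points.
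\end{proof}

Fix such a presentation for each semisimple block. If $W$ is an irreducible $\mathbb Q$-representation of a finite quotient $\pi/U$, let $e_W\in\mathbb Z[\pi/U]$ be a positive multiple of its central idempotent.

\begin{dfn}
A semisimple block is \emph{visible} if $H$ is a limit of $(\pi,\gamma)$. A toric block $D(W)\rtimes\pi$ is \emph{visible} if $e_W\Hom(U,k^\times)$ is infinite for some open normal subgroup $U$ acting trivially on $W$.
\end{dfn}

Visibility refers only to the profinite group $\pi$ and the field $k$.

\begin{thm}\label{mult}
Suppose that $|k|\ge2^{\aleph_0}$. Then $\RED(X)$ is the fibre product over $\pi$ of $|k|$ copies of each visible block, taken up to isomorphism.
\end{thm}

\begin{proof}
\emph{Step 1: Proposition \ref{blocks} involves at most $|k|$ blocks.} Each block has an irreducible representation on which its identity component acts non-trivially. Different factors of the fibre product give non-isomorphic representations of $\Pi$ in this way. So it suffices to show that there are at most $|k|$ isomorphism classes of $F$-divided sheaves of each rank.

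Let $(X,x)$ be defined over a countable algebraically closed field $k_0$. Then $M$ and $\Phi$ are defined over $k_0$ too. Consider a backward orbit $(z_n)$. For $n\gg0$, the fields $k_0(z_n)\subset k$ increase with $n$, and their transcendence degrees over $k_0$ are bounded, by Lemma \ref{moduli}(1). So they all lie in the algebraic closure $k_1\subset k$ of a finitely generated extension of $k_0$. There are at most $|k|$ such fields $k_1$, and $M(k_1)$ is countable for each of them. Points of $M$ have no automorphisms, so the tail of $(z_n)$ determines the $F$-divided sheaf. The total number is thus at most $|k|\cdot2^{\aleph_0}=|k|$.

\emph{Step 2: toric blocks.} The multiplicity of $D(W)\rtimes\pi$ is that of $W$ in $\Lambda$. Let $U$ be open and normal and act trivially on $W$. The prime-to-$p$ torsion is dense in $P_U$. So $e_W\Hom(U,k^\times)$ is infinite if and only if the semi-abelian variety $e_WP_U$ is non-zero.

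If $e_WP_U=0$ for all such $U$, then $e_W\Delta_U=0$ for all of them, and $W$ does not occur in $\Lambda$. If $e_WP_U\ne0$ for some $U$, then $e_W\Delta_U$ surjects onto $(e_WP_U)(k)$, which has $|k|$ elements. The kernel of $\Delta_U\to\Lambda$ is countable. So the $W$-isotypic part of $\Lambda$ has at least $|k|$ elements, and $W$ occurs at least $|k|$ times.

\emph{Step 3: semisimple blocks.} Let $B=H^\pf\times_Q\pi$. If $B$ occurs, then $H=G_\ph$ for some $\ph$, so $B$ is visible by Theorem \ref{mono}.

Conversely, let $B$ be visible. Theorem \ref{mono} gives $|k|$ pairwise non-isomorphic representations $\ph$ with $G_\ph=H$. They are semisimple. Each defines a quotient morphism $\Pi\to B$ over $\pi$. The kernels of the maps from $\Pi^\circ$ to the simple factors of $B^\circ$ form a single orbit $\Omega\subset\cS$. Hence $B\simeq\Pi/N_\Omega$, and $\ph$ is a representation of $\Pi/N_\Omega$.

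Since $\pi$ is topologically finitely generated, $\Pi/N_\Omega$ is a countable inverse limit of algebraic groups. It therefore has only countably many isomorphism classes of semisimple representations. So at least $|k|$ different orbits $\Omega$ satisfy $\Pi/N_\Omega\simeq B$.

Together with Step 1, this shows that visible blocks occur exactly $|k|$ times and that no other block occurs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\alpha$ is bijective, use it to identify the two fundamental groups and apply Theorem \ref{mult} to both schemes.

In general, put $\pi'=\pi_1(Y)$. If $B$ is a block over $\pi$, then $B\times_\pi\pi'$ is a block over $\pi'$. It is visible whenever $B$ is. In the semisimple case, compose the representations $\rho$ with $\alpha$; note that the proof of Theorem \ref{mult} applies to any presentation as in Lemma \ref{present}. In the toric case, use the inclusion $\Hom(U,k^\times)\subset\Hom(\alpha^{-1}U,k^\times)$.

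Thus $\RED(X)\times_\pi\pi'$ is a fibre product of at most $|k|$ blocks, each of which occurs $|k|$ times in $\RED(Y)$. Projecting onto a suitable set of factors gives quotient morphisms
\[\RED(Y)\longrightarrow\RED(X)\times_\pi\pi'\longrightarrow\RED(X).\qedhere\]
\end{proof}

In the two corollaries below we continue to assume that $|k|\ge2^{\aleph_0}$.

\begin{cor}\label{spec}
Let $\mathcal X\to T$ be a proper flat morphism to a $k$-variety, with geometrically reduced and connected fibres. For very general $t\in T(k)$ and every $s\in T(k)$, there is a quotient morphism $\RED(\mathcal X_t)\to\RED(\mathcal X_s)$. Moreover, every algebraic quotient of $\FD(\mathcal X_s)$ is a quotient of $\FD(\mathcal X_t)$.
\end{cor}

\begin{proof}
Descend the family to a countable algebraically closed field, and let $t$ be generic over it. By \cite[X.1.8 and X.2.4]{SGA1}, there is a continuous surjection $\pi_1(\mathcal X_t)\to\pi_1(\mathcal X_s)$. Apply Theorems \ref{main} and \ref{mono}.
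\end{proof}

\begin{cor}\label{RH}
Let $\Gamma$ be a finitely presented group whose profinite completion $\widehat\Gamma$ surjects onto $\pi_1(X)$. Then $\mathrm{Rep}(\RED(X))$ is equivalent to a full tensor subcategory of $\mathrm{Rep}_k(\Gamma)$ which is closed under subquotients. If $\widehat\Gamma\simeq\pi_1(X)$, the equivalence can be chosen to induce a bijection between irreducible $F$-divided sheaves on $X$ and irreducible $k$-representations of $\Gamma$.
\end{cor}

\begin{proof}
Choose a finite connected simplicial complex with fundamental group $\Gamma$. Let $Y$ be the union of the coordinate subspaces of a projective space which correspond to its simplices. By patching \cite[Th\'eor\`eme 2.2]{Fe} and induction on the number of simplices, a vector bundle or finite \'etale covering on $Y$ is the same as a compatible system of such objects on these subspaces. On a projective space, finite \'etale coverings are trivial, and so are $F$-divided sheaves \cite[Theorem 2.2]{Gi}. Hence $\pi_1(Y)=\widehat\Gamma$, and the category of $F$-divided sheaves on $Y$ is $\mathrm{Rep}_k(\Gamma)$. Apply Theorem \ref{main}.
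\end{proof}

For instance, if $X$ is the reduction of a smooth projective variety in characteristic zero, the first assertion applies with $\Gamma$ the topological fundamental group of a complex model of that variety.

\begin{ex}\label{sharp}
The hypothesis on $k$ in Theorem \ref{main} cannot be weakened. Let $X$ be an ordinary abelian surface. Let $Y=E\times C\times C$, where $E$ is a supersingular elliptic curve and $C$ is a nodal cubic. Both \'etale fundamental groups are isomorphic to $\mathbb Z_p^2\times\prod_{l\ne p}\mathbb Z_l^4$.

The character group of $\RED(X)$ contains the $p$-adic Tate module of $\Pic^0(X)$, so it has at least $2^{\aleph_0}$ elements. On the other hand, $\Pic^0(Y)=E\times\mathbb G_m^2$, and multiplication by $p$ is bijective on its $k$-points. So the character group of $\RED(Y)$ has exactly $|k|$ elements. If $|k|<2^{\aleph_0}$, the two group schemes are not isomorphic.

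When $k=\F$, every character of $\FD(Y)$ has finite order. In that case $\mathbb G_m$ is a monodromy group on $X$ but not on $Y$, so Theorem \ref{mono} also fails over $\F$.
\end{ex}

\end{document}
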